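\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{dummy}{dummy}[section]
\newtheorem{lemma}[dummy]{Lemma}
\newtheorem{theorem}[dummy]{Theorem}
\newtheorem{proposition}[dummy]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[dummy]{Definition}
\newtheorem{example}[dummy]{Example}
\newtheorem{remark}[dummy]{Remark}

\newcommand{\bD}{\mathbb{D}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\bfR}{\mathbf{R}}
\newcommand{\RGa}{\mathbf{R}\Gamma}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}

\numberwithin{equation}{section}

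\begin{document}

\title{Convex sheaves are limits of toric vector bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Treumann showed that a complex of equivariant vector bundles on a toric variety is a single vector bundle exactly when the corresponding constructible complex is convex. We remove the assumption that the sheaf comes from a toric variety. An arbitrary bounded complex of sheaves on a real vector space is convex if and only if it is a filtered colimit of toric vector bundles, and there is a similar statement for every range of degrees. We classify all convex sheaves by semicontinuous families of filtrations. For compact supports, we show that convexity is a local property and that every constructible complex has a resolution of the expected length by constructible convex sheaves. We also answer two questions of Treumann, on the microlocal stalks of general convex sheaves and on recognizing coherent sheaves.
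\end{abstract}

\maketitle

\section{Introduction}

Let $T$ be a split torus of dimension $n\geq 1$ over a field $\kk$, with character lattice $M$. Put $V=M_\bR$ and let $N_\bR$ be the dual space. The coherent-constructible correspondence of Fang, Liu, Treumann and Zaslow \cite{fltz} attaches a constructible complex $\kappa(\cE^\bullet)$ on $V$ to each equivariant perfect complex $\cE^\bullet$ on a toric variety with torus $T$. Treumann found a Morse-theoretic condition, which he called convexity, that detects vector bundles: a bounded complex $\cE^\bullet$ of equivariant vector bundles is quasi-isomorphic to a vector bundle in degree zero if and only if $\kappa(\cE^\bullet)$ is convex \cite[Theorem 1.3]{T}.

Convexity makes sense for every complex of sheaves on $V$, but this theorem applies only to those already known to come from a toric variety. In this paper we determine all convex sheaves. We also settle the two questions raised in \cite[Remarks 1.4 and 1.8]{T}.

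\subsection{Convex sheaves and vector bundles}

A \emph{half-space} is a subset of $V$ of the form $\{\xi<t\}$, with $\xi\in N_\bR$ and $t\in\bR$. We allow $\xi=0$, so that $V$ and $\varnothing$ are half-spaces. We write $D^b(V)$ for the bounded derived category of all sheaves of $\kk$-vector spaces on $V$.

\begin{definition}
An object $F\in D^b(V)$ has \emph{Morse amplitude in $[a,b]$} if
$$H^i_c(W\setminus W';F)=0\quad\text{for all }i\notin[a,b]\text{ and all half-spaces }W'\subset W.$$
It is \emph{convex} if it has Morse amplitude in $[0,0]$.
\end{definition}

By the long exact sequence, $F$ is convex if and only if each $\RGa_c(W;F)$ lies in degree zero and each map $H^0_c(W;F)\to H^0_c(V;F)$ is injective. This is \cite[Definition 1.1]{T}, with all groups read with compact supports as in the proofs there. We call $\dim H^0_c(V;F)$ the \emph{rank} of a convex sheaf.

A torus with character lattice $\frac1dM$ has the same real character space $V$, so its toric varieties also give sheaves on $V$. Our main result requires no constructibility, finiteness or support condition.

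\begin{theorem}
\label{thm:main}
For $F\in D^b(V)$ and integers $a\leq b$, the following are equivalent:
\begin{enumerate}
\item $F$ has Morse amplitude in $[a,b]$.
\item $F$ is quasi-isomorphic to the colimit of a directed system of complexes $F_J\simeq\kappa(\cE_J^\bullet)$. Here each $\cE_J^\bullet$ is a complex of equivariant vector bundles in degrees $a,\ldots,b$ on a smooth projective toric variety $X_J$ with character lattice $\frac1{d_J}M$.
\end{enumerate}
In particular, the convex sheaves are exactly the filtered colimits of toric vector bundles. For a convex sheaf of finite rank $r$, the bundles can be taken to have rank $r$.
\end{theorem}

This is parallel to the Govorov--Lazard theorem \cite{La}, by which the flat modules are the filtered colimits of finite free modules.

\subsection{Klyachko data}

We deduce Theorem \ref{thm:main} from a classification of convex sheaves which extends Klyachko's classification of toric vector bundles \cite{K}.

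\begin{definition}
A \emph{Klyachko datum} is a vector space $E$, of any dimension, together with upper semicontinuous, positively homogeneous functions $h_e:N_\bR\setminus\{0\}\to[-\infty,\infty)$, one for each $e\in E$, such that
$$h_0=-\infty,\qquad h_{ce}\leq h_e\ \ (c\in\kk),\qquad h_{e+e'}\leq\max(h_e,h_{e'}).$$
A morphism is a linear map $f$ with $h_{f(e)}\leq h_e$ for all $e$. We put $h_e(0)=0$ for $e\neq0$, and $E^\xi_{<t}=\{e\mid h_e(\xi)<t\}$ for $\xi\neq 0$.

The datum is \emph{generated} by vectors $e_j$ and homogeneous functions $w_j$ if the $e_j$ span $E$ and each $E^\xi_{<t}$ is spanned by the $e_j$ with $w_j(\xi)<t$. It is \emph{tame} if it is generated by finitely many pairs $(e_j,w_j)$ with $w_j$ real-valued, Lipschitz, and subanalytic on the unit sphere.
\end{definition}

\begin{theorem}
\label{thm:class}
Send a convex sheaf $F$ to $E=H^0_c(V;F)$, with the filtrations $E^\xi_{<t}=H^0_c(\{\xi<t\};F)$.
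\begin{enumerate}
\item This is an equivalence from the full subcategory of convex sheaves in $D^b(V)$ to the category of Klyachko data.
\item $F$ is supported in a nonempty compact convex set $K$ if and only if
\begin{equation}
\label{eq:supp}
h_e(\xi+\eta)\leq h_e(\xi)+\max\nolimits_K\eta\qquad\text{for all }e\neq0\text{ and }\xi,\eta\in N_\bR.
\end{equation}
So $F$ has compact support if and only if the $h_e$ with $e\ne0$ are uniformly Lipschitz.
\item $F$ is constructible with compact support if and only if $E$ is tame.
\end{enumerate}
\end{theorem}

The inverse equivalence, written $\Psi$, is also defined on complexes of Klyachko data. For constructible sheaves it gives a finite form of Theorem \ref{thm:main}, in which constructible convex sheaves take the place of vector bundles and no colimit is needed.

\begin{theorem}
\label{thm:finite}
Let $F$ be constructible with compact support. Then $F$ has Morse amplitude in $[a,b]$ if and only if $F\cong\Psi(E^a\to\cdots\to E^b)$ for a complex of tame Klyachko data. The terms other than $E^a$ can be taken to be direct sums of data of rank one.
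\end{theorem}

\begin{remark}
Several ideas used here have earlier sources. Kaveh and Manon \cite{KM} describe toric vector bundles by piecewise linear families of valuations, and the Weil decorations of Altmann, Hochenegger and Witt \cite{AHW} are a related description. A Klyachko datum is a semicontinuous version of these. Our main tool is the spherical Fourier--Sato transform \cite{SKK}. Vaintrob \cite{V} and Kuwagaki and Zhang \cite{KZ} describe all sheaves on $V$ in another way, as almost quasicoherent sheaves on a non-noetherian toric scheme. Close to our rank one case, Benchoufi \cite{B} recognizes the convolution-invertible constructible sheaves of compact support by their projections to lines. Theorem \ref{thm:finite} is in the spirit of the generation of piecewise linear sheaves by convex polyhedra \cite{KS2} and of Miller's resolutions of constructible $\gamma$-sheaves by upsets \cite{Mi}.
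\end{remark}

\subsection{Local and microlocal properties}

For sheaves coming from a proper toric variety, convexity can be checked locally \cite[Theorem 1.9]{T}. This remains true for all sheaves with compact support. Call $Z\subset V$ a \emph{cap} if it is the intersection of a compact convex set with a half-space.

\begin{theorem}
\label{thm:local}
For $F\in D^b(V)$ with compact support, the following are equivalent:
\begin{enumerate}
\item $F$ has Morse amplitude in $[a,b]$.
\item Near each point of $V$, $F$ is isomorphic to some object of $D^b(V)$ with Morse amplitude in $[a,b]$.
\item For all caps $Z$ of sufficiently small diameter, $H^i_Z(V;F)=0$ for $i<a$ and $H^i_c(Z;F)=0$ for $i>b$.
\end{enumerate}
\end{theorem}

Treumann asked whether the microlocalization $\mu_xF$ of a general convex sheaf lies in degrees $0$ through $n$ \cite[Remark 1.8]{T}. The answer is yes.

\begin{theorem}
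\label{thm:micro}
Let $F\in D^b(V)$ have Morse amplitude in $[a,b]$, and let $x\in V$. Then $\mu_xF$ has cohomology only in degrees $a$ through $b+n$. If $F$ is constructible, then moreover $\dim\supp\cH^{b+i}(\mu_xF)\leq n-i$ for $0\le i\le n$.
\end{theorem}

\subsection{Coherent sheaves}

Treumann also asked how to tell from $\kappa(\cE^\bullet)$ whether $\cE^\bullet$ is a coherent sheaf in degree zero, noting that the answer must involve the toric variety \cite[Remark 1.4]{T}. It does so only through the dimension of the cone in which the Morse function lies.

\begin{theorem}
\label{thm:coh}
Let $X$ be a toric variety with fan $\Sigma$, let $\cE^\bullet$ be an equivariant perfect complex on $X$, and let $F=\kappa(\cE^\bullet)$. Choose a point $\xi_\sigma$ in the relative interior of each $\sigma\in\Sigma$.
\begin{enumerate}
\item $\cE^\bullet$ has Tor-amplitude in $[a,b]$ if and only if $F$ has Morse amplitude in $[a,b]$.
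\item The cohomology sheaves of $\cE^\bullet$ vanish outside $[a,b]$ if and only if, for all $\sigma\in\Sigma$ and all real $s<t$,
$$H^i_c(\{s\leq\xi_\sigma<t\};F)=0\qquad\text{for }i\notin[a-\dim\sigma,\,b].$$
\end{enumerate}
\end{theorem}

For $a=b=0$, part (1) is Treumann's theorem and part (2) answers his question. For smooth $X$, part (2) describes the standard $t$-structure on the constructible side.

\subsection{Examples}

\begin{example}
If $K$ is compact, convex and nonempty, then $\kk_K$ is convex of rank one with $h_1(\xi)=\max_K\xi$. If $U$ is open, convex and nonempty, then $\kk_U[n]$ is convex of rank one with $h_1(\xi)=\inf_U\xi$, which may be infinite and discontinuous.

If $A$ is compact, connected and locally convex, then $\kk_A$ is convex by Theorem \ref{thm:local}. It has the same Klyachko datum as the constant sheaf on the convex hull of $A$, so $A$ is convex. This is the compact case of the Tietze--Nakajima theorem \cite{Ti}.
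\end{example}

\begin{example}
Let $n=2$ and $E=\kk^2$. Take a Lipschitz function $f\geq0$ on the unit circle, and a line $L_I\subset E$ for each component $I$ of $\{f>0\}$. For $e\neq0$, let $h_e$ equal $f$ on those $I$ with $e\notin L_I$, and zero elsewhere. This defines a compactly supported convex sheaf of rank two. It is indecomposable if three distinct lines occur, and constructible if $f$ is subanalytic. If infinitely many lines occur, then no finite set of bases splits all of its filtrations.
\end{example}

\begin{example}
The hypotheses and bounds above are sharp in the following senses.
\begin{enumerate}
\item The constant sheaf $\kk_V$ is locally isomorphic to convex sheaves but is not convex. So Theorem \ref{thm:local} needs compact support.
\item Let $P$ be an $n$-dimensional polytope and let $x$ be interior to a face of dimension $i$. Then $\mu_x\kk_P$ lies in degree $i$ and has support of dimension $n-i$. So the bounds of Theorem \ref{thm:micro} are attained.
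\item For $n=1$, the sheaf $F=\bigoplus_{j\geq1}\kk_{\{-1/j\}}$ is convex, and $\cH^1(\mu_0F)$ has stalk $\prod_j\kk/\bigoplus_j\kk$ at every $\xi>0$. So the last assertion of Theorem \ref{thm:micro} needs constructibility.
\item On $\bP^1$, the sheaves $\kk_{(0,1]}[1]$ and $\kk_{[0,1)}[1]$ come from skyscrapers at the fixed points. The sheaf $\kk_{[0,1]}[1]$ is locally isomorphic to these, but comes from $\cO(-1)[1]$. So no criterion for coherent sheaves can be local on $V$.
\end{enumerate}
\end{example}

\subsection{Notation and conventions}

We follow \cite{KS} for sheaves. Constructible means $\bR$-constructible. For $Z$ locally closed, $\kk_Z$ is the constant sheaf on $Z$ extended by zero, and $H^i_Z(V;F)=\Ext^i(\kk_Z,F)$. We fix an orientation and a Euclidean norm on $V$. Toric varieties are normal. For a cone $\sigma$, we write $j_\sigma:U_\sigma\to X$ for the affine chart, $O_\sigma$ for the orbit and $x_\sigma\in O_\sigma$ for its distinguished point.

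The paper \cite{T} allows $\kk$ to be a noetherian ring. Our proofs of Theorem \ref{thm:class}(1) and (2), Theorem \ref{thm:local} and the first assertion of Theorem \ref{thm:micro} work unchanged in that setting. For the statements about vector bundles the restriction to a field is needed: over $\bZ$, the complex $\cO\xrightarrow{2}\cO$ in degrees $-1,0$ gives a convex sheaf.

\section{Review of the Fourier--Sato transform and of $\Theta$-complexes}

\subsection{The sphere of half-spaces}

Let $S$ be the sphere of rays in $V\oplus\bR$. The map $x\mapsto(x,1)$ identifies $V$ with an open hemisphere. Extension by zero identifies $D^b(V)$ with the full subcategory of $D^b(S)$ of complexes whose stalks vanish outside $V$.

The dual sphere $S^*$ consists of the nonzero affine functions $\ell$ on $V$, up to positive scalars. Through $\ell\mapsto\{\ell>0\}$ it is the set of half-spaces. Its poles are $\varnothing$ and $V$, and for $\xi\neq0$ the half-spaces $\{\xi<t\}$ sweep out a meridian.

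Let $p$ and $q$ be the projections of $S\times S^*$ to $S$ and $S^*$, and put
$$\Phi(F)=\bfR q_!\big((p^{-1}F)_{\{\ell(x)>0\}}\big),\qquad
\Psi(G)=\bfR p_!\big((q^{-1}G)_{\{\ell(x)\geq0\}}\big)[n].$$

\begin{proposition}[\cite{SKK}]
\label{prop:sato}
$\Phi$ and $\Psi$ are inverse equivalences between $D^b(S)$ and $D^b(S^*)$.
\end{proposition}

\begin{proof}
The kernel of $\Psi\Phi$ has stalk $\RGa_c(\{\ell\mid\ell(x)\geq0,\ \ell(y)>0\};\kk)[n]$ at $(x,y)$. For $x\neq y$ this set is empty or a closed half-space of $\bR^n$, so the stalk vanishes. Over the diagonal the sets form an oriented bundle of open $n$-discs. Hence the kernel is the constant sheaf on the diagonal. The same computation applies to $\Phi\Psi$.
\end{proof}

We need these functors on the level of complexes. On each sphere fix a resolution $\cK^0\to\cdots\to\cK^n$ of the constant sheaf by flat soft sheaves, and compute the direct images by tensoring with it \cite[\S3.1]{KS}. Then $\Phi$ sends a sheaf to a complex in degrees $[0,n]$, and $\Psi$ sends a sheaf to a complex in degrees $[-n,0]$. Both are exact and commute with direct sums and filtered colimits.

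For $F\in D^b(V)$ the stalk of $\Phi(F)$ at a half-space $W$ is $\RGa_c(W;F)$. The open inclusion $\{\ell(x)>0\}\subset S\times S^*$ gives a morphism to a constant complex,
$$\iota:\Phi(F)\to\RGa_c(V;F)_{S^*},$$
whose stalks are the natural maps $\RGa_c(W;F)\to\RGa_c(V;F)$.

Let $K\subset V$ be compact, convex and nonempty, and let $K^*\subset S^*$ be the open set of half-spaces containing $K$. Since $K\setminus W$ is compact and convex, $\RGa_c(K\cap W;\kk)$ is $\kk$ if $K\subset W$ and zero otherwise. So $\iota$ gives isomorphisms
\begin{equation}
\label{eq:K}
\Phi(\kk_K)\cong\kk_{K^*},\qquad\Psi(\kk_{K^*})\cong\kk_K.
\end{equation}
For $K'\subset K$, the restriction $\kk_K\to\kk_{K'}$ corresponds to the inclusion $\kk_{K^*}\to\kk_{K'^*}$.

\subsection{$\Theta$-complexes}
\label{sec:theta}

We use the following from \cite[\S3.2]{fltz}. For $u\in M$, let $\Theta'(\sigma,u)$ be the direct image under $j_\sigma$ of the graded module $\kk[(u+\sigma^\vee)\cap M]$, and let $\Theta(\sigma,u)=\kk_{(u+\sigma^\vee)^\circ}$. In either family, the only morphisms are scalar multiples of inclusions. Every equivariant perfect complex $\cE^\bullet$ is quasi-isomorphic to a bounded complex of finite sums of the $\Theta'(\sigma,u)$. Given any such complex, $\kappa$ is computed by replacing each $\Theta'(\sigma,u)$ with $\Theta(\sigma,u)[n]$. For a fixed $\sigma$, the complex $j_{\sigma*}j_\sigma^*\cE^\bullet$ can be represented using only the $\Theta'(\sigma,u)$ with that cone.

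\section{Morse filtrations and Klyachko data}

In this section we prove Theorems \ref{thm:class} and \ref{thm:main}.

\subsection{From Klyachko data to sheaves}

Let $E$ be a Klyachko datum. For $W=\{\xi<t\}$ with $\xi\neq0$ put $E_W=E^\xi_{<t}$, and put $E_V=E$ and $E_\varnothing=0$. For $e\neq0$ consider
$$O_e=\{W\in S^*\mid e\in E_W\}.$$
This set is open, because $h_e$ is upper semicontinuous and therefore also bounded above on the unit sphere. It contains every half-space that contains one of its members, so it is connected. By openness, the $E_W$ are the stalks of a subsheaf $G(E)$ of the constant sheaf $E_{S^*}$.

Subspaces of Klyachko data are Klyachko data. So are direct sums, with $h_{(e_j)}=\max_j h_{e_j}$. The functor $G$ preserves kernels and direct sums. The sheaf $\kk_{K^*}$ is $G$ of the rank one datum with $h_1(\xi)=\max_K\xi$.

\begin{lemma}
\label{lem:G}
Let $E$ be a Klyachko datum.
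\begin{enumerate}
\item Every morphism from $G(E)$ to a constant sheaf $E'_{S^*}$ is induced by a unique linear map $E\to E'$. In particular $G$ is fully faithful.
\item If $e\neq0$ and $W\in O_e$, there is a rational polytope $P$ with $W\in P^*\subset O_e$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The image of the section $e$ over the connected set $O_e$ is constant. It is therefore determined by the map on stalks at the pole $V$.

(2) As $P$ runs over the nonempty rational polytopes in $W$, the compact sets $\{\ell\mid\ell\geq0\text{ on }P\}$ form a decreasing directed family. Their intersection is the set of half-spaces containing $W$, which lies in the open set $O_e$. So one of them lies in $O_e$.
\end{proof}

We abbreviate $\Psi(G(E))$ to $\Psi(E)$, and likewise for complexes of Klyachko data. By Lemma \ref{lem:G}, $G(E)$ is a quotient of a direct sum of sheaves $\kk_{P_j^*}$, and the kernel is $G(E')$ for another Klyachko datum $E'$. By \eqref{eq:K} we get an exact triangle
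\begin{equation}
\label{eq:syz}
\Psi(E')\to\bigoplus\nolimits_j\kk_{P_j}\to\Psi(E)\to.
\end{equation}

\begin{proposition}
\label{prop:convex}
$\Psi(E)$ belongs to $D^b(V)$ and is convex. The maps $H^0_c(W;\Psi(E))\to H^0_c(V;\Psi(E))$ are naturally identified with the inclusions $E_W\subset E$.
\end{proposition}

\begin{proof}
For $x\in S\setminus V$, the triangle \eqref{eq:syz} gives $\Psi(E)_x\cong\Psi(E')_x[1]$. Repeating this, $\Psi(E)_x\cong\Psi(E'')_x[n+1]$ for some datum $E''$. Both $\Psi(E)$ and $\Psi(E'')$ lie in degrees $[-n,0]$, so $\Psi(E)_x=0$. Thus $\Psi(E)\in D^b(V)$.

By Proposition \ref{prop:sato}, $\RGa_c(W;\Psi(E))\cong E_W$. The morphism $\iota:G(E)\to E_{S^*}$ is the identity at the pole $V$, so it is the inclusion by Lemma \ref{lem:G}(1).
\end{proof}

\subsection{From sheaves to Klyachko data}
\label{sec:back}

Let $Q=\bigoplus_j\kk_{U_j}$, where the $U_j\subset V$ are open, convex and nonempty. Each $U_j\cap W$ is open and convex, so $\Phi(Q)$ has cohomology only in degree $n$. The map $\iota$ identifies this cohomology with $G(E)$, where $E=H^n_c(V;Q)$ has a basis $(e_j)$ and
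\begin{equation}
\label{eq:inf}
h_{\sum c_je_j}(\xi)=\max_{c_j\neq0}\ \inf\nolimits_{U_j}\xi.
\end{equation}
Since $n$ is the top degree of $\Phi(Q)$, we have a quasi-isomorphism $\Phi(Q)[n]\to G(E)$ that is natural in $Q$. Consequently a bounded above complex $Q^\bullet$ of such sheaves gives a complex $E^\bullet$ of Klyachko data with
\begin{equation}
\label{eq:termwise}
\Phi(Q^\bullet[n])\simeq G(E^\bullet),\qquad\RGa_c(W\setminus W';Q^\bullet[n])\simeq E^\bullet_W/E^\bullet_{W'}.
\end{equation}
For $\Theta$-complexes, the second formula is the term-by-term computation of \cite[\S4.2]{T}.

\begin{proposition}
\label{prop:amp}
An object $F\in D^b(V)$ has Morse amplitude in $[a,b]$ if and only if $F\cong\Psi(E^\bullet)$ for a complex $E^\bullet$ of Klyachko data in degrees $a,\ldots,b$. If $F$ is supported in the open ball of radius $L$ about $0$, one can arrange that every $h_e$ with $e\neq0$ is $L$-Lipschitz on $N_\bR$.
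\end{proposition}

\begin{proof}
The complex $\Psi(E^\bullet)$ is an iterated extension of the $\Psi(E^i)[-i]$. So it has Morse amplitude in $[a,b]$ by Proposition \ref{prop:convex}.

Conversely, let $F$ have Morse amplitude in $[a,b]$. Convex open sets form a basis of $V$, so $F\simeq Q^\bullet[n]$ with $Q^\bullet$ as above. Then $\Phi(F)\simeq G(E^\bullet)$, and this complex has cohomology in $[a,b]$. It remains to see that its canonical truncation to $[a,b]$ comes from Klyachko data. Kernels cause no difficulty, so we need only consider the cokernel of $G(E^{a-1})\to G(E^a)$.

We claim that $E^a_W/dE^{a-1}_W\to E^a/dE^{a-1}$ is injective for each $W$. Suppose that $dy\in E^a_W$. Then $y$ is a cocycle of degree $a-1$ in $E^\bullet/E^\bullet_W$. It is a coboundary there, since $H^{a-1}_c(V\setminus W;F)=0$. Hence $y\in dE^{a-2}+E^{a-1}_W$ and $dy\in dE^{a-1}_W$, as claimed. The cokernel is therefore $G(E^a/dE^{a-1})$, where $h_{\bar e}$ is the infimum of the $h_e$ over the lifts $e$ of $\bar e$.

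For the last assertion, take all $U_j$ inside the ball. The functions \eqref{eq:inf} are then $L$-Lipschitz and vanish at $0$, and infima of such functions have the same properties.
\end{proof}

\subsection{Proof of Theorem \ref{thm:class}}

Part (1) follows from Proposition \ref{prop:sato}, Lemma \ref{lem:G}(1), and Propositions \ref{prop:convex} and \ref{prop:amp}.

(2) If $F$ is supported in $K$, then $E_W\subset E_{W'}$ whenever $W\cap K\subset W'\cap K$. Taking $W=\{\xi<t\}$ and $W'=\{\xi+\eta<t+\max_K\eta\}$ gives \eqref{eq:supp}.

Conversely, assume \eqref{eq:supp}. Let $e\neq0$ and $h_e(\xi)<s<t$. Taking $\eta=-\xi$ shows $h_e(\xi)\geq\min_K\xi$, so $K'=K\cap\{\xi\leq s\}$ is nonempty. For every $\eta$, the minimax theorem and \eqref{eq:supp} give
$$\max\nolimits_{K'}\eta=\inf_{\lambda\geq0}\big(\lambda s+\max\nolimits_K(\eta-\lambda\xi)\big)\geq h_e(\eta).$$
Thus $\{\xi<t\}\in K'^*\subset O_e$. We may therefore form \eqref{eq:syz} with compact convex subsets of $K$ in place of the $P_j$. The direct sum of the corresponding rank one data satisfies \eqref{eq:supp}, and so does its subspace $E'$. The first paragraph of the proof of Proposition \ref{prop:convex} now shows that $\Psi(E)_x=0$ for $x\notin K$. When $K$ is the closed ball of radius $L$, condition \eqref{eq:supp} says that $h_e$ is $L$-Lipschitz.

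(3) Both $\Phi$ and $\Psi$ preserve constructibility on the spheres \cite[\S8.4]{KS}. Suppose that $F$ is constructible with compact support. Then $\dim E<\infty$, and $E_W$ is constant on each of finitely many connected subanalytic strata of $S^*$. Choose finitely many nonzero vectors $e_j$ that include a basis of each $E_W$. The pairs $(e_j,h_{e_j})$ generate $E$. Each $h_{e_j}$ is subanalytic because $O_{e_j}$ is a union of strata, and it is Lipschitz by (2).

Conversely, let $E$ be tame with generators $(e_j,w_j)$. Then $G(E)$ is the image of a morphism of constructible sheaves, so $\Psi(E)$ is constructible. For $e\neq0$ we have $h_e=\min_I\max_{j\in I}w_j$, where $I$ runs over the sets of indices such that $e$ is in the span of $\{e_j\}_{j\in I}$. These functions are uniformly Lipschitz, so the support is compact. \qed

\subsection{Proof of Theorem \ref{thm:main}}

Let $\Sigma$ be a complete rational fan. Say that a finite-dimensional Klyachko datum $E$ \emph{splits over $(\Sigma,M)$} if for each $\sigma\in\Sigma$ there are a basis $(e_l)$ of $E$ and elements $u_l\in M$ with
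$$h_{\sum c_le_l}(\xi)=\max_{c_l\neq0}\xi(u_l)\qquad\text{for }\xi\in\sigma\setminus\{0\}.$$
As in \cite{K}, such a datum functorially defines an equivariant vector bundle $\cE$ on the toric variety of $\Sigma$. The weight $u$ part of $\Gamma(U_\sigma,\cE)$ consists of those $e$ with $h_e(\xi)\leq\xi(u)$ for all $\xi\in\sigma\setminus\{0\}$. Thus $j_{\sigma*}j_\sigma^*\cE=\bigoplus_l\Theta'(\sigma,u_l)\,e_l$.

\begin{lemma}
\label{lem:toric}
Let $E^\bullet$ be a bounded complex of Klyachko data that split over $(\Sigma,M)$, and let $\cE^\bullet$ be the associated complex of vector bundles. Then $\kappa(\cE^\bullet)\cong\Psi(E^\bullet)$.
\end{lemma}

\begin{proof}
Compute $\kappa(\cE^\bullet)$ from the \v Cech complex of the cover by maximal cones, and apply \eqref{eq:termwise}. The infimum of $\xi$ on $u+\sigma^\vee$ is $\xi(u)$ if $\xi\in\sigma$, and $-\infty$ otherwise. So $j_{\sigma*}j_\sigma^*\cE^i$ is replaced by the datum $E^{i,\sigma}$ on the vector space $E^i$ whose functions agree with the $h_e$ on $\sigma$ and are $-\infty$ elsewhere.

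It suffices to show that, for each $i$, the \v Cech complex of the sheaves $G(E^{i,\sigma})$ is a resolution of $G(E^i)$. This is clear at the poles. Its stalk at any other $W=\{\xi<t\}$ is the kernel of the surjection of simplicial cochain complexes
$$C^\bullet(\Delta;E^i)\to C^\bullet(\Delta_\xi;E^i/E^i_W).$$
Here $\Delta$ is the simplex on the set of maximal cones, and $\Delta_\xi$ is the nonempty face spanned by those containing $\xi$. The cohomology of the kernel is $E^i_W$, in degree zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $F$ satisfy (1), and write $F\cong\Psi(E^\bullet)$ as in Proposition \ref{prop:amp}. Consider triples $(i,e,P)$, where $a\le i\le b$, $e\in E^i$, and $P$ is a nonempty rational polytope whose support function $w_P(\xi)=\max_P\xi$ satisfies $h_e\leq w_P$. Let $J$ run over the finite sets of triples that are closed under $(i,e,P)\mapsto(i+1,de,P)$ for $i<b$. These form a directed set.

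Let $E^i_J$ be the datum generated by the pairs $(e,w_P)$ with $(i,e,P)\in J$. Then $G(E_J^\bullet)$ is a subcomplex of $G(E^\bullet)$. By Lemma \ref{lem:G}(2), these subcomplexes exhaust $G(E^\bullet)$. Hence
$$F\cong\varinjlim\nolimits_J\Psi(E^\bullet_J).$$

Fix $J$. Choose $d_J$ so that all its polytopes have vertices in $\frac1{d_J}M$. Choose a smooth projective fan $\Sigma_J$ such that, on each cone, the finitely many functions $w_P$ are linear and totally ordered. Given a cone $\sigma$, list the generators of $E_J^i$ in increasing order of their functions on $\sigma$, and discard each vector that lies in the span of the earlier ones. The remaining vectors form a basis of $E_J^i$. For $\xi\in\sigma\setminus\{0\}$, each filtered piece is the span of an initial segment of the list, so it is spanned by the remaining vectors with $w_P(\xi)<t$.

Thus $E_J^i$ splits over $(\Sigma_J,\frac1{d_J}M)$, and Lemma \ref{lem:toric} gives (2). If $a=b=0$ and $\dim E^0=r$, then the $J$ with $\dim E_J^0=r$ are cofinal.

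Conversely, each $\kappa(\cE^\bullet_J)$ in (2) has Morse amplitude in $[a,b]$, since vector bundles give convex sheaves \cite[Theorem 1.3]{T}. Compactly supported cohomology commutes with filtered colimits, so (1) follows.
\end{proof}

\section{Resolutions of constructible sheaves}

In this section we prove Theorem \ref{thm:finite}. The point is to replace the infinitely many generators of Lemma \ref{lem:G}(2) by finitely many Lipschitz ones.

\subsection{Regular cells}

Bounded subanalytic sets are definable in an o-minimal structure, so we may use $C^1$ cell decomposition and definable choice \cite{DM}. An \emph{L-regular cell} in $\bR^m$ is defined by induction, starting from the point $\bR^0$. It is the graph of a function $f$, or the open band between two functions $f<f'$, over an L-regular cell in $\bR^{m-1}$. The functions are required to be bounded, definable and $C^1$ with bounded derivatives.

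Kurdyka \cite{Ku} proved that every bounded subanalytic set is a finite disjoint union of sets, each of which is an L-regular cell in suitable linear coordinates. He also proved that any two points of such a cell are joined within it by a path of length at most a constant times their distance. In particular, a $C^1$ function with bounded derivative on an L-regular cell is Lipschitz.

\begin{lemma}
\label{lem:retract}
Let $A\subset\bR^m$ be an L-regular cell. There are a constant $c$ and a continuous map $r:\bR^m\times(0,\infty)\to A$ such that
$$|r(\xi,\delta)-\xi|\leq c\,(\dist(\xi,A)+\delta),$$
and such that for each $\xi\in A$ we have $r(\xi,\delta)=\xi$ for all small enough $\delta$.
\end{lemma}

\begin{proof}
By induction there is such a map $r'$ for the base of $A$. Write $\xi=(\xi',y)$ and $z=r'(\xi',\delta)$. If $A$ is the graph of $f$, put $r(\xi,\delta)=(z,f(z))$. If $A$ is the band between $f$ and $f'$, put $r(\xi,\delta)=(z,y^*)$, where $y^*$ is the point nearest to $y$ in
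$$[f(z)+\theta,\ f'(z)-\theta],\qquad\theta=\min\big(\delta,\tfrac12(f'(z)-f(z))\big).$$
Let $\lambda$ be a Lipschitz constant for $f$ and $f'$. For any $\alpha=(\alpha',\alpha_m)\in A$, the last coordinate of $r(\xi,\delta)$ differs from $y$ by at most $|y-\alpha_m|+\lambda|z-\alpha'|+\delta$. The estimate now follows from the one for $r'$. The last assertion follows from the construction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:finite}}

\begin{proposition}
\label{prop:gen}
Let $F$ be constructible with compact support, and let $i\in\bZ$. There are a finite direct sum $C$ of tame data of rank one and a morphism $G(C)[-i]\to\Phi(F)$ that is surjective on $\cH^i$.
\end{proposition}

\begin{proof}
Let $F$ be supported in the open ball of radius $L$. By Proposition \ref{prop:amp}, $\Phi(F)\cong G(E^\bullet)$ for a bounded complex $E^\bullet$ whose functions $h_e$, $e\neq0$, are $L$-Lipschitz. Let $\Omega\subset N_\bR$ be the unit sphere. We identify the complement of the poles in $S^*$ with $\Omega\times\bR$, and regard the pole $V$ as $t=\infty$.

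\emph{Step 1: critical values.} Choose a subanalytic stratification such that the singular support of $F$ lies in the union of the conormal bundles of the finitely many strata making up $\supp F$ \cite[\S8.4]{KS}. Let $\Lambda\subset\Omega\times(-L,L)$ be the set of $(\xi,t)$ such that $t$ is a critical value of $\xi$ on one of these strata. It is subanalytic, and its fibers $\Lambda_\xi$ are finite by Sard's theorem. The complex $\bfR\xi_!F$ is locally constant away from $\Lambda_\xi$ \cite[Proposition 5.4.4]{KS}. Hence
\begin{equation}
\label{eq:morse}
\RGa_c(\{s\leq\xi<t\};F)=0\qquad\text{if }[s,t)\cap\Lambda_\xi=\varnothing.
\end{equation}

Take a cylindrical cell decomposition of $\Omega\times\bR$ that is compatible with $\Lambda$ and $\Omega\times\{L\}$, and on whose cells $\Phi(F)$ has locally constant cohomology. Then $\Lambda$ is a finite union of graphs of functions $g:A\to\bR$. Directly above each graph lies a band
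$$B=\{(\xi,t)\mid\xi\in A,\ g(\xi)<t<g^+(\xi)\}.$$
After subdividing $A$, we have $g(\xi)=\xi(x(\xi))$, where $x$ is a $C^1$ map from $A$ to a single stratum and $x(\xi)$ is a critical point of $\xi$. Since $\xi(dx)=0$, the differential of $g$ is evaluation at $x(\xi)$, which has norm at most $L$. Subdividing again, we may assume that $A$ is an L-regular cell in suitable coordinates. Then $g$ is Lipschitz, say with constant $\lambda$. Also $B$ is homeomorphic to a Euclidean space, so $\Phi(F)|_B\cong Y_B$ for a complex $Y$ of vector spaces with finite-dimensional cohomology.

\emph{Step 2: extending classes from a band.} Fix one of these finitely many pairs $(A,g)$. Extend $g$ to $\Omega$ by $g(\xi)=\inf_{\alpha\in A}(g(\alpha)+\lambda|\xi-\alpha|)$. With $r$ and $c$ as in Lemma \ref{lem:retract}, put
$$c'=(\lambda+L)c+1,\qquad w=g+c'\dist(\,\cdot\,,A),\qquad O=\{(\xi,t)\mid t>w(\xi)\}\cup\{V\}.$$
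The function $w$ is Lipschitz and subanalytic, so $\kk_O$ is $G$ of a tame datum of rank one.

We construct a continuous map $\rho:O\to B$ with $E^\bullet_{\rho(W)}\subset E^\bullet_W$ for all $W\in O$. Fix $R>\max(L,\max w)$. For $w(\xi)<t\leq R$, let $\rho(\xi,t)=(\xi_1,t_1)$, where
$$\delta=\frac{t-w(\xi)}{c'},\qquad\xi_1=r(\xi,\delta),\qquad t_1=g(\xi_1)+\min\Big(\delta,\frac{g^+(\xi_1)-g(\xi_1)}2\Big).$$
Then
$$t_1+L|\xi-\xi_1|\leq g(\xi)+\delta+(\lambda+L)|\xi-\xi_1|\leq g(\xi)+c'(\dist(\xi,A)+\delta)=t.$$
As the $h_e$ are $L$-Lipschitz, this gives the required inclusion. Since $B$ is contractible, $\rho$ extends continuously over the disc $\{t\geq R\}$ around the pole. There $E^\bullet_W=E^\bullet$, so the inclusion is automatic.

Thus $\rho^{-1}G(E^\bullet)$ is a subcomplex of $G(E^\bullet)|_O$, and it is isomorphic to the constant complex $Y$ in the derived category. Extending by zero, we get a morphism $Y_O\to\Phi(F)$. Choosing cocycles that represent a basis of $H^i(Y)$ gives a morphism $H^i(Y)_O[-i]\to\Phi(F)$. Let $G(C)[-i]\to\Phi(F)$ be the sum of these over all $(A,g)$.

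\emph{Step 3: surjectivity.} Consider a point $(\xi,t)$ with $-\infty<t\leq\infty$. If no element of $\Lambda_\xi$ is less than $t$, the stalk of $\Phi(F)$ there vanishes by \eqref{eq:morse}. Otherwise the largest such element is $g(\xi)$ for some pair $(A,g)$ with $\xi\in A$. The arc $\{\xi\}\times(g(\xi),t]$ lies in the corresponding set $O$, and $\Phi(F)$ has constant cohomology along it by \eqref{eq:morse}.

For $s$ slightly larger than $g(\xi)$, Lemma \ref{lem:retract} gives $\rho(\xi,s)=(\xi,s_1)$ with $g(\xi)<s_1\leq s$. So $Y_O\to\Phi(F)$ is an isomorphism at $(\xi,s)$, again by \eqref{eq:morse}. It is then an isomorphism along the whole arc, and in particular at $(\xi,t)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
One direction is contained in Proposition \ref{prop:amp}. For the other we use induction on $b-a$. The case $a=b$ is Theorem \ref{thm:class}(3). Suppose $a<b$. Apply Proposition \ref{prop:gen} with $i=b$, and let $F'$ be the cone of $\Psi(C)[-b]\to F$. It is constructible with compact support.

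For half-spaces $W'\subset W$, both maps
$$C_W\to H^b_c(W;F)\to H^b_c(W\setminus W';F)$$
are surjective. Since $\Psi(C)$ is convex, the long exact sequence shows that $F'$ has Morse amplitude in $[a,b-1]$. By induction, $\Phi(F')\cong G(E^a\to\cdots\to E^{b-1})$ with terms of the required kind.

The connecting morphism $\Phi(F')\to G(C)[1-b]$ factors through the top cohomology sheaf of its source. It is therefore given by a chain map, which comes from a morphism $E^{b-1}\to C$ by Lemma \ref{lem:G}(1). Taking $E^b=C$ completes the proof.
\end{proof}

\section{Caps and microlocal stalks}

In this section we prove Theorems \ref{thm:local} and \ref{thm:micro}. Both rest on the following bounds, which apply in particular to caps.

\begin{proposition}
\label{prop:caps}
Let $F\in D^b(V)$ have Morse amplitude in $[a,b]$. Let $Z=K\setminus K'$, where $K'\subset K$ are compact convex sets, possibly empty. Then
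$$H^i_Z(V;F)=0\ \text{ for }i\notin[a,b+n],\qquad H^i_c(Z;F)=0\ \text{ for }i>b.$$
\end{proposition}

\begin{proof}
By Proposition \ref{prop:amp} we may assume that $a=b=0$ and $F=\Psi(E)$. We may also assume $K\neq\varnothing$. By \eqref{eq:K},
$$H^i_K(V;F)=\Ext^i(\kk_{K^*},G(E))=H^i(K^*;G(E)).$$
This vanishes for $i\notin[0,n]$, since $K^*$ is an $n$-manifold \cite[Proposition 3.2.2]{KS}. If $K'\neq\varnothing$, the map $H^0_{K'}(V;F)\to H^0_K(V;F)$ is restriction of sections of $G(E)\subset E_{S^*}$ from the connected set $K'^*$ to the nonempty set $K^*$. It is therefore injective. The first assertion now follows from the triangle $\RGa_{K'}\to\RGa_K\to\RGa_Z\to$.

For a polytope $P$, the complex $\RGa_c(Z;\kk_P)$ computes the cohomology of the pair of compact convex sets $(K\cap P,K'\cap P)$, so it lies in degree zero. Hence \eqref{eq:syz} gives $H^i_c(Z;\Psi(E))\cong H^{i+1}_c(Z;\Psi(E'))$ for $i>0$. Repeating this, we reach a degree greater than $n$. There the group vanishes, because $\Psi$ of any datum lies in degrees $\leq0$.
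\end{proof}

\subsection{Proof of Theorem \ref{thm:local}}

\begin{lemma}
\label{lem:shave}
Let $K'\subset K$ be compact convex sets and let $\epsilon>0$. There are compact convex sets $K=K_0\supset K_1\supset\cdots$ with intersection $K'$, such that each $K_j\setminus K_{j+1}$ is a cap (possibly empty) of diameter less than $\epsilon$.
\end{lemma}

\begin{proof}
Let $\cC$ be the family of sets obtained from $K$ by finitely many cuts $C\mapsto C\setminus W$, where $W$ is a half-space disjoint from $K'$ and $C\cap W$ has diameter less than $\epsilon$. If $C,C'\in\cC$, then applying to $C$ the cuts that produce $C'$ shows that $C\cap C'\in\cC$. Let $C_\infty\supset K'$ be the intersection of all members of $\cC$.

Suppose $C_\infty\neq K'$. Then $C_\infty$ has an extreme point $x\notin K'$. Let $U$ be an open ball around $x$, disjoint from $K'$ and of diameter less than $\epsilon$. The convex hull of $C_\infty\setminus U$ is compact and does not contain $x$. So there is a half-space $W\ni x$ with $\overline W\cap C_\infty\subset U$. By compactness, $\overline W\cap C\subset U$ for some $C\in\cC$. Then $C\setminus W$ belongs to $\cC$ and omits $x$, a contradiction.

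So $C_\infty=K'$. Countably many members of $\cC$ already have this intersection, and we perform their cuts one after another.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
Clearly (1) implies (2). The groups in (3) depend only on the restriction of $F$ to a neighborhood of $Z$. So (2) implies (3), by Proposition \ref{prop:caps} and the Lebesgue number lemma applied to $\supp F$.

Assume (3), and let $K'\subset K$ be any compact convex sets. With $K_j$ as in Lemma \ref{lem:shave}, induction on $j$ shows that the vanishing in (3) holds for $Z=K\setminus K_j$. Now $\kk_{K\setminus K'}=\varinjlim_j\kk_{K\setminus K_j}$. Thus $H^i_c(K\setminus K';F)=\varinjlim_j H^i_c(K\setminus K_j;F)$, and there is an exact sequence
$$0\to{\varprojlim}^1H^{i-1}_{K\setminus K_j}(V;F)\to H^i_{K\setminus K'}(V;F)\to\varprojlim H^i_{K\setminus K_j}(V;F)\to0.$$
So the vanishing in (3) holds for $Z=K\setminus K'$.

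Take for $K$ a closed ball containing $\supp F$. It suffices to treat the slabs $\{s\leq\xi<t\}$ with $\xi\ne0$ and $s,t$ finite. Their cohomology has two descriptions:
$$H^i_c(\{s\leq\xi<t\};F)=H^i_c(K\cap\{s\leq\xi<t\};F)=\varinjlim_{\delta\downarrow0}H^i_{K\cap\{s-\delta<\xi\leq t-\delta\}}(V;F).$$
The second one holds because $H^i_c(\{\xi<t\};F)=\varinjlim_\delta H^i_{K\cap\{\xi\leq t-\delta\}}(V;F)$, and likewise for $s$. Both descriptions involve differences of nested compact convex sets. The first gives vanishing for $i>b$, and the second for $i<a$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:micro}}

Translate so that $x=0$. By \cite[Theorem 4.3.2]{KS}, the stalk $\cH^i(\mu_0F)_\xi$ is the colimit of the stalks $\cH^i_\gamma(F)_0$, over the closed sets $\gamma$ whose tangent cone at $0$ lies in $\{\xi>0\}\cup\{0\}$. For $\xi=0$ this is $H^i_{\{0\}}(V;F)$. For $\xi\neq0$, the convex cones $\gamma=\{v\mid\xi(v)\geq c|v|\}$ with $c>0$ are cofinal. The caps $\gamma\cap\{\xi<\epsilon\}$ form a basis of neighborhoods of $0$ in such a cone.

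In every case, then, $\cH^i(\mu_0F)_\xi$ is a filtered colimit of groups $H^i_Z(V;F)$ with $Z$ a cap. Proposition \ref{prop:caps} gives the first assertion.

Now let $F$ be constructible, and write $\bD$ for Verdier duality. The group $H^i_Z(V;\bD F)$ is dual to $H^{-i}_c(Z;F)$, so for a cap it vanishes when $i<-b$. By the previous paragraph, $\mu_0\bD F$ lies in degrees $\geq-b$. Up to the antipodal map, $\bD\mu_0F\cong(\mu_0\bD F)[n]$ \cite[\S8.4]{KS}, and this lies in degrees $\geq-b-n$.

Let $j$ be the inclusion of a stratum of dimension $d$ on which $\mu_0F$ has locally constant cohomology. Then $\bD(j^{-1}\mu_0F)\cong j^!\bD\mu_0F$ lies in degrees $\geq-b-n$, since $j^!$ is left $t$-exact. Hence $j^{-1}\mu_0F$ lies in degrees $\leq b+n-d$, which is the second assertion. \qed

\section{Morse theory and coherent sheaves}

Let $X$, $\cE^\bullet$ and $F$ be as in Theorem \ref{thm:coh}. The derived fiber $\cE^\bullet|_{x_\sigma}$ is graded by the characters $u\in M/(M\cap\sigma^\perp)$ of the stabilizer of $x_\sigma$.

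\begin{lemma}
\label{lem:fiber}
Let $\xi$ lie in the relative interior of $\sigma\in\Sigma$. The complexes $\RGa_c(\{\xi<t\};F)$ are the pieces of a finite filtration, starting from zero, of a complex of vector spaces. Its graded piece at $t$ is $\bigoplus_{\xi(u)=t}(\cE^\bullet|_{x_\sigma})_u$.
\end{lemma}

\begin{proof}
We first reduce to the chart $U_\sigma$, as in \cite[Lemma 4.6]{T}. The functor $j_{\sigma*}j_\sigma^*$ replaces $\Theta'(\tau,u)$ by $\Theta'(\tau\cap\sigma,u)$. The function $\xi$ has the same infimum on $u+\tau^\vee$ as on $u+(\tau\cap\sigma)^\vee$, so the filtered complex is unchanged. By Section \ref{sec:theta} we may therefore work with a bounded complex of finite sums of the $\Theta'(\sigma,u)$.

By \eqref{eq:termwise}, the filtered complex has one basis vector for each summand $\Theta'(\sigma,u)$, at level $\xi(u)$. The fiber at $x_\sigma$ has the same basis. An inclusion $\Theta'(\sigma,u)\subset\Theta'(\sigma,u')$ acts on the fiber by the value at $x_\sigma$ of the character $u-u'\in\sigma^\vee$. This value is $1$ if $u-u'\in\sigma^\perp$ and $0$ otherwise. The first case occurs exactly when $\xi(u)=\xi(u')$. So the fiber is the associated graded complex.
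\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:coh}]
Let $p_\sigma$ and $q_\sigma$ be the lowest and highest degrees in which $\cE^\bullet|_{x_\sigma}$ has cohomology, with $p_\sigma=\infty$ and $q_\sigma=-\infty$ if it is acyclic. By equivariance they are the same at every point of $O_\sigma$. By Lemma \ref{lem:fiber}, for $\xi$ in the relative interior of $\sigma$, they are also the lowest and highest degrees that occur in the cohomology of the slabs $\{s\leq\xi<t\}$. This holds whether or not infinite $s$ and $t$ are allowed.

(1) A perfect complex has Tor-amplitude in $[a,b]$ exactly when all its derived fibers have cohomology in $[a,b]$. This means that $a\leq p_\sigma$ and $q_\sigma\leq b$ for all $\sigma$. It remains to note that a direction $\xi$ outside the support of $\Sigma$ imposes no further condition. Such a $\xi$ is unbounded below on every $u+\tau^\vee$, so $\RGa_c(\{\xi<t\};F)\cong\RGa_c(V;F)$ for all real $t$. The latter complex is covered by the zero cone.

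(2) By Nakayama's lemma, the highest nonzero cohomology sheaf of $\cE^\bullet$ is in degree $\max_\sigma q_\sigma$. We must show that the lowest is in degree $\min_\sigma(p_\sigma+\dim\sigma)$. This is an instance of the Auslander--Buchsbaum formula, and we recall the argument.

Let $(R,\fm)$ be the local ring of $X$ at the generic point $\eta_\sigma$ of $O_\sigma$. It is Cohen--Macaulay \cite{Ho} of dimension $d=\dim\sigma$. Represent the stalk of $\cE^\bullet$ by a minimal complex $P^\bullet$ of finite free $R$-modules, whose lowest term is in degree $p_\sigma$. Then
$$\RGa_\fm(P^\bullet)\cong P^\bullet\otimes_RH^d_\fm(R)[-d].$$
The module $H^d_\fm(R)$ has nonzero socle. By minimality, the differential kills the socle of the lowest term. So the lowest cohomology of $\RGa_\fm(P^\bullet)$ is in degree $p_\sigma+d$.

Let $\cH^i(\cE^\bullet)$ be the lowest nonzero cohomology sheaf. Left exactness of $\Gamma_\fm$ gives $p_\sigma+\dim\sigma\geq i$ for every $\sigma$. The support of $\cH^i(\cE^\bullet)$ is a union of orbits, so a generic point of it is some $\eta_\sigma$. For that cone, $H^i_\fm(P^\bullet)=H^i(P^\bullet)\neq0$, and equality holds.
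\end{proof}

\end{document}
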